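\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\tr}{\mathrm{tr}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Automorphism groups of $\Z_2$-orbifolds]{Automorphism groups of the $\Z_2$-orbifolds of unimodular lattice vertex operator algebras of arbitrary rank}
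\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an even unimodular lattice of any rank whose Weyl group does not contain $-1$. We describe the automorphism group of the holomorphic vertex operator algebra obtained from $L$ and the $-1$-isometry by the $\Z_2$-orbifold construction. The description is uniform, with exactly three exceptions: the Leech lattice, the Barnes--Wall lattice of rank $32$, and one further lattice of rank $32$, whose group we also determine. In addition, we prove that the vertex operator algebra determines $L$.
\end{abstract}
\maketitle

\section{Introduction}
An even unimodular lattice $L$ of rank $n$ gives two holomorphic vertex operator algebras (VOAs) of central charge $n$. One is the lattice VOA $V_L$, whose automorphism group is known (\cite{DN}). The other is the $\Z_2$-orbifold $V=V_L^{\orb(\theta)}$ associated with a lift $\theta$ of the $-1$-isometry (\cite{FLM,DGM}). Let $Q$ be the root sublattice of $L$ and $W$ its Weyl group. If $-1\in W$, then $V$ is again a lattice VOA. Hence the case of interest is $-1\notin W$, which forces $n\ge24$.

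For $n=24$, the group $\Aut(V)$ is known. The Leech lattice gives the Monster (\cite{FLM}), and the other $14$ lattices were treated one by one by Shimakura \cite{Sh20}. Betsumiya, Lam and Shimakura \cite{BLS} later covered all holomorphic VOAs of central charge $24$ with non-zero weight one space. For $n>24$, the only determination of $\Aut(V)$ that we know of is \cite{Sh14}: the Barnes--Wall lattice $\BW_{32}$ gives $2^{27}.E_6(2)$. A recent general theorem of Han \cite{Ha} shows that $\Aut(V)/\Inn(V)$ is finite, but does not identify this group. A lattice-by-lattice approach is not practical here, since there are more than $10^7$ lattices without roots already in rank $32$ (\cite{Ki}).

In this article, we describe $\Aut(V)$ in every rank. Let $z$ be the involution of $V$ with fixed-point subVOA $V_L^+$. A \emph{frame} of $L$ is a set $\{\pm v_1,\dots,\pm v_n\}\subset\R\otimes_\Z L$ such that
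$$(v_i|v_j)=2\delta_{ij},\qquad v_i\pm v_j\in L,\qquad v_i\notin L\qquad(1\le i,j\le n).$$
Its \emph{class} is $2v_1+2L\in L/2L$. Let $m(L)$ be the number of classes of frames. A frame exists if and only if $L$ is the lattice $\Lambda(C)$ obtained from a doubly even self-dual code $C$ in the way the Leech lattice is obtained from the Golay code (Section \ref{S:frames}). Each frame gives a triality automorphism of $V$ (Section \ref{S:triality}). The code $2g_{16}$ below is one of the five doubly even self-dual $[32,16,8]$ codes. Our results are the following three theorems.

\begin{theorem}\label{T:main}
Let $L$ be an even unimodular lattice of rank $n$ with $-1\notin W$. Assume that $L$ is not isometric to the Leech lattice, $\BW_{32}$ or $\Lambda(2g_{16})$. Set $V=V_L^{\orb(\theta)}$ and $G=\Aut(V)$.
\begin{enumerate}[{\rm (1)}]
\item We have $m(L)=2^r-1$ for some $r\ge0$. The conjugates of $z$, together with the identity, form an elementary abelian normal subgroup of order $2^{r+1}$, on which $G$ induces the full linear group $L_{r+1}(2)$. In particular,
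$$|G:C_G(z)|=2m(L)+1.$$
\item If $L$ has no frames, then $G=C_G(z)$. Otherwise, $G$ is generated by $C_G(z)$ and any one triality automorphism.
\item The group $C_G(z)$ contains $\Inn(V)$, and $C_G(z)/\Inn(V)$ has the shape
$$\begin{cases}2^{1+n}_+.(O(L)/\langle-1\rangle)&\text{if }Q=0,\\
(L/(2L+Q)).(O(L)/\langle W,-1\rangle)&\text{if }Q\ne0.\end{cases}$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:exc}
For $L=\Lambda(2g_{16})$, the group $\Aut(V_L^{\orb(\theta)})$ has the shape
$$2^{10}.(2^{16}\times2^{16}).\Omega^+_{10}(2).2,$$
and the centralizer of $z$ has index $527$.
\end{theorem}

\begin{theorem}\label{T:iso}
Let $L$ and $L'$ be even unimodular lattices, and assume that the Weyl group of $L$ does not contain $-1$. If $V_L^{\orb(\theta)}\cong V_{L'}^{\orb(\theta)}$, then $L\cong L'$.
\end{theorem}

Together with \cite{DN,FLM,Sh14}, Theorems \ref{T:main} and \ref{T:exc} cover all even unimodular lattices. As in \cite{Sh20,Sh14}, groups are described by their shapes; we do not decide which extensions split. The $14$ lattices of \cite{Sh20} are the case $n=24$ of Theorem \ref{T:main}. In rank $32$, we obtain the following:

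\begin{corollary}\label{C:32}
There are more than $10^7$ pairwise non-isomorphic holomorphic VOAs $V_L^{\orb(\theta)}$ of central charge $32$ with zero weight one space. With at most five exceptions, their automorphism groups have the shape $2^{1+32}_+.(O(L)/\langle-1\rangle)$.
\end{corollary}

Let us outline the proofs. We study the set $\I$ of all involutions of $V$ that play the role of $z$ in some realization $V\cong V_{L'}^{\orb(\theta)}$. The centralizer of $z$ contains an extraspecial group $E\cong2^{1+n}_+$, and we join $z$ to the other elements of $\I\cap E$. This makes $\I$ a graph. A character computation shows that the neighbors of $z$ come from frames, so that they are conjugate to $z$ by trialities. The task is then to prove that $\I$ is connected, and that it is complete outside the three exceptional cases.

For $n\ge40$, this is easy because $z$ is trivial on $V_2$. If $L$ has roots, then the elements of $\I$ are inner, and we compare two of them by means of their eigenvalues on the twisted module.

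The main case is that of the rootless lattices of rank $32$. By Sakuma's theorem, the inner product of two Ising vectors is $0$ or at least $1/256$. On the other hand, the inner products of an Ising vector with the Ising vectors attached to the norm $4$ vectors of $L$ have average exactly $1/256$. We use this coincidence to show that an Ising vector outside $V_L^+$ forces $L$ to contain $\sqrt2D_{32}$. Connectedness then follows from Sylow's theorem. The classification of finite simple groups is not used.

Several ingredients come from earlier work. Triality is due to \cite{FLM,DGM}. The lifting theorem for simple current extensions, and the detection of frames by counting norm $2$ vectors in a coset, are from \cite{Sh04,Sh06}. Ising vectors were used to prove finiteness of automorphism groups in \cite{Mi04}. The stabilizer computation in Section \ref{S:exc} follows the one made for $\BW_{32}$ in \cite{Sh14}. Analogues of Theorem \ref{T:iso} were studied in \cite{KKM} for the passage from codes to lattices, and in \cite{Sh12} for the VOAs $V_L^+$.

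The article is arranged as follows. Section 2 collects the known results that we need. In Section 3, we describe $C_G(z)$ and introduce the graph $\I$. Section 4 treats lattices of rank at least $40$ and lattices with roots, and Section 5 treats rootless lattices of rank $32$. The theorems are proved in Section 6.

\begin{center}
{\bf Notations}

\smallskip
\begin{footnotesize}
\begin{tabular}{ll}
$A.B$& a group with a normal subgroup $A$ and quotient $B$.\\
$E$, $\hat O$& the preimages in $C_G(z)$ of $\Hom(L,\Z_2)$ and $O(\hat L)/\langle\theta\rangle$.\\
$f_u$& the automorphism of $V_L$ acting on $M(1)\otimes e^\alpha$ by $(-1)^{(u|\alpha)}$, $u\in L$.\\
$G$& the automorphism group of $V=V_L^{\orb(\theta)}$.\\
$\h$& the space $\C\otimes_\Z L$, identified with $\h(-1)\1\subset(V_L)_1$.\\
$L(k)$& the set of vectors of norm $k$ in $L$.\\
$\RM(r,k)$& the Reed--Muller code of order $r$ and length $2^k$.\\
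$S$& the span of the vectors $h(-1)^2\1$, $h\in\h$.\\
$\sigma_x$& the inner automorphism $\exp(-2\pi\sqrt{-1}x_{(0)})$.\\
$T$& the lowest weight space of the twisted module $V_L(\theta)$.\\
$\tau_e$& the Miyamoto involution of an Ising vector $e$.
\end{tabular}
\end{footnotesize}
\end{center}

\section{Preliminary}
From now on, $L$ is an even unimodular lattice of rank $n\ge24$.

\subsection{Lattices and frames}\label{S:frames}
Let $F=\{\pm v_1,\dots,\pm v_n\}$ be a frame of $L$. We call $(x_i)$ the \emph{coordinates} of the vector $\frac14\sum_i x_iv_i$. Set
$$L_F=\{x\in L\mid(x|v_1)\in\Z\},\qquad N_F=L_F+\Z v_1,\qquad K_F=\sum_{i,j}\Z(v_i\pm v_j).$$
Then $N_F$ is even unimodular and contains every $v_i$. Hence there is a doubly even self-dual code $C_F$ such that $N_F$ consists of the vectors with even coordinates and $(x_i/2)\bmod2\in C_F$. The character of $N_F$ with kernel $L_F$ and the character $(-1)^{\sum x_i/4}$ agree on all $v_i$. Thus they coincide after we change the signs of some $v_i$, and then
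$$L_F=\Big\{x\in N_F\ \Big|\ \sum_i x_i\in8\Z\Big\}.$$
This is the lattice obtained from $C_F$ by Construction B. The vectors of $L\setminus L_F$ have odd coordinates, and $L$ is the only even unimodular overlattice of $L_F$ other than $N_F$. We write $L=\Lambda(C_F)$. Conversely, every doubly even self-dual code arises from a frame in this way (\cite{CS,DGM}). If $L$ has no roots, then $C_F$ has no words of weight $4$. We have $\Lambda(\RM(2,5))\cong\BW_{32}$.

Let $C$ be a doubly even self-dual $[32,16,8]$ code. A \emph{splitting} of $C$ is a partition of the coordinates into two $16$-sets $\Omega_1,\Omega_2$, each of which supports a subcode equivalent to $\RM(1,4)$. Given a splitting, $C/(\RM(1,4)\oplus\RM(1,4))$ is the graph of a linear bijection $\gamma$ between two copies of $\RM(2,4)/\RM(1,4)$. The non-zero cosets with weights divisible by $4$ are represented by the $35$ parallel classes of affine planes in $\F_2^4$, that is, by the lines of $\mathrm{PG}(3,2)$. Since $C$ is doubly even, $\gamma$ preserves these cosets. By the Klein correspondence, $\gamma$ is induced by a collineation or by a correlation. In the first case, $C$ is equivalent to $\RM(2,5)$. In the second case, we obtain one code up to equivalence, which is the code $2g_{16}$ of \cite{CP}.

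Assume that $n=32$ and $L(2)=\emptyset$. Then $|L(4)|=146880$, and $L(4)$ is a spherical $7$-design (\cite{Ve}). Let $P$ be a set of representatives of $L(4)/\{\pm1\}$. We identify symmetric bilinear forms on $\h$ with symmetric operators. For such forms $a,b$, the design property gives
\begin{equation}\label{E:design}
\frac1{|P|}\sum_{\alpha\in P}a(\alpha,\alpha)=\frac{\tr a}{8},\qquad
\sum_{\alpha\in P}a(\alpha,\alpha)b(\alpha,\alpha)=1080(\tr a\,\tr b+2\,\tr ab).
\end{equation}
In particular, $a$ is determined by the values $a(\alpha,\alpha)$, $\alpha\in P$.

\begin{lemma}\label{L:span}
If $n=32$ and $L(2)=\emptyset$, then $L(4)$ spans $L/2L$.
\end{lemma}
\begin{proof}
Otherwise, some $u\in L\setminus2L$ has even inner product with all of $L(4)$. Choose $u$ of minimal norm $s$ in $u+2L$. Then $x=(u|\alpha)\in\{0,\pm2,\pm4\}$ for all $\alpha\in L(4)$. The averages of $x^2$, $x^4$ and $x^6$ are $s/8$, $3s^2/68$ and $5s^3/204$. Hence the average of $x^2(x^2-4)(x^2-16)$ is $s(5s^2-180s+1632)/204$. This number is positive, which is a contradiction.
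\end{proof}

\subsection{The VOAs $V_L^+$ and $V_L^{\orb(\theta)}$}\label{S:VOA}
We use the following lifting theorem.

\begin{proposition}[{\cite[Theorem 3.3]{Sh04}}]\label{P:lift}
Let $\bigoplus_{a\in D}U^a$ be a simple current extension of $U^0$ graded by a finite abelian group $D$. Restriction maps the stabilizer of $U^0$ in the automorphism group of the extension onto the stabilizer in $\Aut(U^0)$ of the set of isomorphism classes of the $U^a$. Its kernel is the dual group of $D$.
\end{proposition}

Let $V_L(\theta)$ be the irreducible $\theta$-twisted $V_L$-module. It is the tensor product of a twisted Fock space and its lowest weight space $T$, which has weight $n/16$ and dimension $2^{n/2}$. Let $V_L(\theta)_\Z$ be its part of integral weight. Then
$$V=V_L^{\orb(\theta)}=V_L^+\oplus V_L(\theta)_\Z$$
is a simple current extension of $V_L^+$ (\cite{FLM,DGM,EMS}), and $V_1=(V_L^+)_1$.

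The four irreducible $V_L^+$-modules have the distinct conformal weights $0$, $1$, $n/16$ and $n/16+1/2$ (\cite{AD}). Hence Proposition \ref{P:lift} gives
\begin{equation}\label{E:cent}
C_G(z)/\langle z\rangle\cong\Aut(V_L^+)\cong C_{\Aut(V_L)}(\theta)/\langle\theta\rangle .
\end{equation}
For the same reason, and by the uniqueness of simple current extensions (\cite[Proposition 5.3]{DM}), $V_L^+$ determines $V_L$, and hence $L$.

The stabilizer of $\h$ in $C_{\Aut(V_L)}(\theta)$ is $O(\hat L)=\Hom(L,\Z_2).O(L)$ (\cite{DN}), where $\Hom(L,\Z_2)=\{f_u\mid u\in L/2L\}$. Let $\hat O$ and $E$ be the preimages in $C_G(z)$ of $O(\hat L)/\langle\theta\rangle$ and $\Hom(L,\Z_2)$. Then $E\cong2^{1+n}_+$, with center $\langle z\rangle$ and commutator form $(-1)^{(u|u')}$. It acts on $V_L(\theta)$ through its faithful irreducible representation on $T$ (\cite[Chapter 10]{FLM}). The character of $T$ vanishes on $E\setminus\langle z\rangle$.

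A root $\beta\in L(2)$ gives a subalgebra $\mathfrak{sl}_2(\beta)\subset(V_L)_1$. Its $\theta$-fixed line is spanned by a vector $x_\beta$ of norm $2$, which is conjugate to $\beta(-1)\1$ under the corresponding group $SL_2(\C)$. As $\beta$ runs over $L(2)/\{\pm1\}$, the $x_\beta$ form an orthogonal basis of the reductive Lie algebra $V_1$. The operator $(x_\beta)_{(0)}$ is semisimple, with eigenvalues in $\Z$ on $V_L$ and in $\frac12+\Z$ on $V_L(\theta)$ (cf.\ \cite[Chapter 11]{FLM}). Hence, on $V$,
\begin{equation}\label{E:zinner}
z=\sigma_{x_\beta}.
\end{equation}

\begin{lemma}\label{L:cartan}
Let $\{\beta_1,\dots,\beta_k\}$ be a maximal set of mutually orthogonal roots.
\begin{enumerate}[{\rm (1)}]
\item The $x_{\beta_i}$ span a Cartan subalgebra of $V_1$.
\item A homogeneous vector of $V_L(\theta)$ on which each $(x_{\beta_i})_{(0)}$ acts by a scalar $q_i$ has weight at least $(n-k)/16+\sum_i q_i^2/4$.
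\end{enumerate}
\end{lemma}
\begin{proof}
Let $\h_0\subset\h$ be the orthogonal complement of the $\beta_i$. An inner automorphism of $V_L$ fixes $\h_0$ pointwise and sends each $x_{\beta_i}$ to $\beta_i(-1)\1$. No root lies in $\h_0$, so the centralizer of the $x_{\beta_i}$ in $(V_L)_1$ is $\h_0\oplus\bigoplus_i\C x_{\beta_i}$. Taking $\theta$-fixed points gives (1).

The conformal vector is the sum of the conformal vectors of the Heisenberg VOAs of $\h_0$ and of the $\C x_{\beta_i}$. On $V_L(\theta)$, the first of these is twisted and contributes at least $(n-k)/16$ to the weight. The others are untwisted and contribute at least $q_i^2/4$. This proves (2).
\end{proof}

\subsection{Ising vectors}\label{S:Ising}
Assume that $V_1=0$. Then $V_2$ is a commutative algebra under $a\cdot b=a_{(1)}b$, with the associative form $(a,b)\1=a_{(3)}b$. An \emph{Ising vector} is a Virasoro element $e\in V_2$ generating $L(1/2,0)$. It satisfies $e\cdot e=2e$ and $(e,e)=(e,\omega)=1/4$. Its eigenvalues on $V_2$ lie in $\{2,0,1/2,1/16\}$, and its $2$-eigenspace is $\C e$. The Miyamoto involution $\tau_e\in G$ acts on $V_2$ by $-1$ on the $1/16$-eigenspace and by $1$ on the other eigenspaces (\cite{Mi96}).

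For Ising vectors $e$ and $f$, set $\nu(e,f)=2^{10}(e,f)$. We need Sakuma's theorem \cite{Sa,IPSS} in the form proved in \cite{HRS}, which holds over $\C$ without any positivity assumption.

\begin{theorem}[\cite{Sa,IPSS,HRS}]\label{T:Sakuma}
Two Ising vectors $e,f$ generate one of the nine Norton--Sakuma algebras in Table \ref{T:NS}. If its type is $NX$, then there are distinct Ising vectors $a_i$ $(i\in\Z/N\Z)$ with $a_0=e$, $a_1=f$ and $\tau_{a_i}a_j=a_{2i-j}$. In type $2A$, we have $e\cdot f=\frac14(e+f-e_0)$ for a third Ising vector $e_0$.
\end{theorem}

Here $e_0$ is the image of $f$ under Miyamoto's $\sigma$-involution of $V^{\tau_e}$ associated with $e$.

\begin{table}[ht]
\caption{Norton--Sakuma algebras}\label{T:NS}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}\hline
type of $\{e,f\}$&$1A$&$2A$&$2B$&$3A$&$3C$&$4A$&$4B$&$5A$&$6A$\\\hline
$\nu(e,f)$&$256$&$32$&$0$&$13$&$4$&$8$&$4$&$6$&$5$\\\hline
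type of $\{f,\tau_ef\}$&$1A$&$1A$&$1A$&$3A$&$3C$&$2B$&$2A$&$5A$&$3A$\\\hline
\end{tabular}
\end{table}

Each $\alpha\in L(4)$ gives two orthogonal Ising vectors (\cite{DMZ})
$$e^\pm(\alpha)=\tfrac1{16}\alpha(-1)^2\1\pm\tfrac14(e^\alpha+\theta(e^\alpha))\in V_L^+.$$
Under the subVOA which they generate, the weights $(1/16,1/16)$ occur in $V_L$ exactly where $f_\alpha=-1$, and no other pair of weights in $V_L$ involves $1/16$. In $V_L(\theta)$, exactly one weight of each pair is $1/16$. Hence $\tau_{e^\pm(\alpha)}$ are the two elements of $E$ above $f_\alpha$, and
\begin{equation}\label{E:ztau}
z=\tau_{e^+(\alpha)}\tau_{e^-(\alpha)}.
\end{equation}

\section{The involution $z$ and triality automorphisms}
In this section, we describe $C_G(z)$ and define the graph $\I$.

\subsection{The centralizer of $z$}

\begin{proposition}\label{P:cent}
We have $C_G(z)=\Inn(V)\hat O$. If $-1\notin W$, then $C_G(z)/\Inn(V)$ has the shape given in Theorem \ref{T:main} (3).
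\end{proposition}
\begin{proof}
Since $z$ is trivial on $V_1$, it centralizes $\Inn(V)$. If $Q=0$, then $(V_L)_1=\h$ and $\Inn(V)=1$, so the assertions follow from \eqref{E:cent}.

Let $Q\ne0$, and let $\mathcal K\subset\Aut(V_L)$ be generated by the $\exp(x_{(0)})$, $x\in(V_L^+)_1$. If $g\in\Aut(V_L)$ commutes with $\theta$, then $g(\h)$ is a Cartan subalgebra on which $\theta=-1$. Such subalgebras are conjugate under $\mathcal K$ by the conjugacy of Cartan subspaces (\cite[Theorem 1]{KR}). Hence $C_{\Aut(V_L)}(\theta)=\mathcal K\,O(\hat L)$, which gives the first assertion. Since $z\in\Inn(V)$ by \eqref{E:zinner}, we also obtain
$$C_G(z)/\Inn(V)\cong O(\hat L)/\langle\theta,\ \mathcal K\cap O(\hat L)\rangle.$$

The group $\mathcal K$ is the image of a $\theta$-fixed subgroup of the simply connected group with root system $L(2)$. Hence $\mathcal K\cap O(\hat L)$ acts on $\h$ as a subgroup of $W$. The kernel of this action comes from elements of order at most $2$ in the maximal torus, so it lies in $\{f_\beta\mid\beta\in Q\}$. Conversely, for a root $\beta$, the element $\sigma_{x_\beta/4}\in\mathcal K\cap O(\hat L)$ induces the reflection in $\beta$ and has square $f_\beta$. Thus $\mathcal K\cap O(\hat L)$ is an extension of $W$ by $\{f_\beta\mid\beta\in Q\}$. As $-1\notin W$, the stated shape follows.
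\end{proof}

\begin{lemma}\label{L:S}
If $g\in G$ fixes $S$ pointwise, then $g\in E$.
\end{lemma}
\begin{proof}
The real unit vectors $h$ such that $(h|\alpha)^2/2\notin\frac1{16}\Z$ for all $\alpha\in L\setminus\{0\}$ are dense in the unit sphere. For such $h$, consider the operator $\frac12(h(-1)^2\1)_{(1)}$, which commutes with $g$. Its eigenvalues on $V_L$ lie in the sets $(h|\alpha)^2/2+\Z$, and those on $V_L(\theta)$ lie in $\frac1{16}+\frac12\Z$. Hence $g$ preserves both summands of $V$, and $g\in C_G(z)$.

Let $\hat g$ be a lift of $g$ to $V_L$ as in \eqref{E:cent}. The $1$-eigenspace of the operator above on $(V_L)_1$ is $\C h$, so $\hat gh\in\C h$. By density, $\hat g=\pm1$ on $\h$. Thus $\hat g$ or $\hat g\theta$ belongs to $\Hom(L,\Z_2)$.
\end{proof}

\subsection{Triality automorphisms}\label{S:triality}
The next proposition goes back to \cite{FLM,DGM}. We include a proof in order to record the properties that we use.

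\begin{proposition}\label{P:tri}
Let $F=\{\pm v_i\}$ be a frame, and let $A_F\subset E$ be the preimage of $\langle f_{2v_1}\rangle$. Then $A_F\cong\Z_2^2$, and there is $t_F\in G$ which permutes the three involutions of $A_F$ cyclically, preserves $V_{K_F}^+$, and fixes every $v_i(-1)^2\1$.
\end{proposition}
\begin{proof}
The roots $v_i$ of $N_F$ give an action of $SL_2(\C)^n$ on $V_{N_F}$. Since $C_F$ is even, the diagonal subgroup acts through $PSL_2(\C)$. The element $\mathrm{diag}(\sqrt{-1},-\sqrt{-1})$ has fixed-point subVOA $V_{L_F}$, and a Weyl element acts as a lift of $-1$. Lifts of $-1$ are conjugate under $\exp(\h_{(0)})$. Hence we may identify $U=V_{L_F}^+$ with the fixed points of the four-group generated by these two elements.

An element of order $3$ in $PSL_2(\C)$ normalizing this four-group induces $t\in\Aut(U)$. It permutes the modules $V_{L_F}^-$ and $V_{v_1+L_F}^\pm$ cyclically. It preserves $U\cap V_{\oplus\Z v_i}=V_{K_F}^+$, and it fixes the conformal vector $v_i(-1)^2\1/4$ of each $V_{\Z v_i}$.

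The VOA $U$ has $16$ irreducible modules, all of them simple currents (\cite{AD,ADL}). Their conformal weights define a non-degenerate quadratic form on the group $\Irr(U)$ (\cite{EMS}). The extensions $V_{N_F}$ and $V$ of $U=V^{A_F}$ correspond to totally isotropic subgroups $\Pi\cong\Z_2^2$ and $\Pi'$ of order $4$, with $\Pi\cap\Pi'=0$. Thus $\Irr(U)=\Pi\oplus\Pi'$, and $\Pi'$ is dual to $\Pi$.

The totally isotropic complements of $\Pi$ correspond to the alternating forms on $\Pi'$, so there are exactly two of them. As $t$ has order $3$, it preserves $\Pi'$, and by duality it acts on $\Pi'$ with order $3$. The group $A_F$ is the dual of $\Pi'$. By Proposition \ref{P:lift}, $t$ lifts to the required $t_F$.
\end{proof}

We call any such $t_F$ a \emph{triality automorphism}.

\subsection{The graph $\I$}
Let $\I$ be the set of involutions $\varphi z'\varphi^{-1}\in G$, where $L'$ is any even unimodular lattice, $\varphi:V_{L'}^{\orb(\theta)}\to V$ is any isomorphism, and $z'$ is the involution with fixed points $V_{L'}^+$. This set is stable under conjugation. Its elements are trivial on $V_1$, so they commute with $\Inn(V)$.

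For $w=\varphi z'\varphi^{-1}$, let $E_w$ be the group corresponding under $\varphi$ to the extraspecial group of $L'$. The involution $w$ determines $L'$ by Section \ref{S:VOA}, so it determines $\varphi$ up to an element of $C_G(w)$. By Proposition \ref{P:cent}, the set $\I\cap E_w$ does not depend on $\varphi$. We call the elements of $(\I\cap E_w)\setminus\{w\}$ the \emph{neighbors} of $w$.

\begin{proposition}\label{P:nbr}
The neighbors of $z$ are exactly the elements of $A_F\setminus\langle z\rangle$, where $F$ runs over the frames of $L$.
\end{proposition}
\begin{proof}
These elements are neighbors by Proposition \ref{P:tri}. Conversely, let $w$ be a neighbor of $z$. It lies above some $f_u$ with $u\notin2L$. Let $\eta$ be the Dedekind eta function, and set $\varepsilon=(-1)^{n/8}$ and
$$a=\frac{\eta(\tau)^n}{\eta(2\tau)^n},\qquad b=2^{n/2}\frac{\eta(\tau)^n}{\eta(\tau/2)^n},\qquad c=2^{n/2}\frac{\eta(\tau/2)^n\eta(2\tau)^n}{\eta(\tau)^{2n}}.$$
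The character of $V_L(\theta)_\Z$ is $(b+\varepsilon c)/2$, which depends only on $n$. Hence all elements of $\I$ have the same graded trace on $V$.

Let $\Theta_X$ denote the theta series of $X$, and set $\Theta^u=\sum_{\alpha\in L}(-1)^{(u|\alpha)}q^{(\alpha|\alpha)/2}$. The graded trace of $z$ is $(\Theta_L/\eta^n+a-b-\varepsilon c)/2$. That of $w$ is $(\Theta^u/\eta^n+a)/2$, since $w$ has trace zero on $T$. We equate them and apply $\tau\mapsto-1/\tau$, which interchanges $a$ and $b$ and fixes $c$. This gives
$$\Theta^u=\Theta_L-\eta^n(b+\varepsilon c),\qquad \Theta_{u/2+L}=\Theta_L-\eta^n(a+\varepsilon c).$$
Here $\eta^na=1-2nq+O(q^2)$, while $\eta^nb$ and $\eta^nc$ are $O(q^{n/16})$, and $n/16>1$. Therefore $(u|\alpha)$ is even for all $\alpha\in L(2)$, and $u/2+L$ contains exactly $|L(2)|+2n$ vectors of norm $2$.

Let $v$ be one of them. The roots of the even lattice $\{x\in L\mid(x|v)\in\Z\}+\Z v$ are the elements of $L(2)$, which we call even, and the norm $2$ vectors of $v+L$, which we call odd. For a subspace $H$, let $\delta(H)$ be the number of odd roots in $H$ minus the number of even roots in $H$. If $\beta\in H$ is an odd root, then the reflection in $\beta$ changes the parity of every root having inner product $\pm1$ with $\beta$. Hence $\delta(H)=2+\delta(H\cap\beta^\perp)$. Since $\delta=2n$ on the whole space, we can successively choose $n$ mutually orthogonal odd roots. They give a frame of class $u+2L$.
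\end{proof}

Applying Propositions \ref{P:tri} and \ref{P:nbr} to every element of $\I$, we obtain the following:

\begin{corollary}\label{C:graph}
The neighbor relation is symmetric, so $\I$ is a graph on which $G$ acts. Adjacent vertices are conjugate in $G$, and their product lies in $\I$. The vertex $z$ has $2m(L)$ neighbors.
\end{corollary}

\section{Lattices of rank at least $40$ and lattices with roots}
In this section, we show that the graph $\I$ is complete in these two cases. By Corollary \ref{C:graph}, it suffices to show that every $w\in\I\setminus\{z\}$ is adjacent to $z$.

\begin{proposition}\label{P:40}
If $n\ge40$, then $\I$ is complete.
\end{proposition}
\begin{proof}
The twisted summand has conformal weight at least $3$. Hence every $w\in\I$ is trivial on $V_2\supset S$, and $w\in E$ by Lemma \ref{L:S}.
\end{proof}

For a root $\alpha$ of $L$, let $Y_\alpha$ be the $2$-eigenspace of $(x_\alpha)_{(0)}$ on $V_2$.

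\begin{lemma}\label{L:Y}
\begin{enumerate}[{\rm (1)}]
\item If some root is orthogonal to $\alpha$, then $\dim Y_\alpha\ge n$.
\item If $g\in C_G(z)$ fixes $x_\alpha$ and is trivial on $Y_\alpha$, then $g\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\pm2$-eigenspaces of $(x_\alpha)_{(0)}$ on $(V_L)_1$ are lines $\C\xi^\pm$. They span the $(-1)$-eigenspace of $\theta$ on $\mathfrak{sl}_2(\alpha)$, which contains $\alpha(-1)\1$. Let $B$ be the weight one space of the commutant of $\mathfrak{sl}_2(\alpha)$ in $V_L$. The map $b\mapsto b_{(-1)}\xi^+$ is injective on $B$, as we see by applying $\xi^-_{(1)}$. It sends $B\cap V_L^-$ into $Y_\alpha$. The space $B\cap V_L^-$ contains $\h\cap\alpha^\perp$, and also $e^\gamma-\theta(e^\gamma)$ for each root $\gamma$ orthogonal to $\alpha$. This proves (1).

Let $\hat g$ be a lift of $g$ to $V_L$. Then $\hat g\xi^\pm=\lambda^{\pm1}\xi^\pm$ for some $\lambda\in\C^\times$, and $\hat g$ preserves $B$. For $h\in\h\cap\alpha^\perp$, the vector $h_{(-1)}\xi^+$ is fixed by $\hat g$, so $\hat gh=\lambda^{-1}h$. Since $\hat g$ preserves the bilinear form, $\lambda=\pm1$. Hence $\hat g=\lambda$ on all of $\h$, and $g\in E$.
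\end{proof}

\begin{proposition}\label{P:roots}
If $L$ has roots and $-1\notin W$, then $\I$ is complete.
\end{proposition}
\begin{proof}
We may assume that $n=24$ or $32$. Let $w\in\I\setminus\{z\}$ come from the lattice $L'$, and write $x'_\alpha$ and $Y'_\alpha$ for the objects attached to a root $\alpha$ of $L'$. Such roots exist because $V_1\ne0$. By \eqref{E:zinner}, $w=\sigma_{x'_\alpha}$ for every $\alpha$, and $z$ commutes with $w$. If $z$ is trivial on some $Y'_\alpha$, then $z\in E_w$ by Lemma \ref{L:Y} (2), and we are done. So we assume that every $Y'_\alpha$ meets $V_L(\theta)_\Z$ non-trivially, and derive a contradiction.

Let $\beta_1,\dots,\beta_k$ be as in Lemma \ref{L:cartan}, and fix $\alpha$. Then $x'_\alpha$ is conjugate under $\Inn(V)$ to a vector
$$y=\sum_{i=1}^kc_ix_{\beta_i},\qquad\sum_ic_i^2=1.$$
We have $w=\sigma_y$, and the $2$-eigenspace $Y$ of $y_{(0)}$ on $V_2$ meets $V_L(\theta)_\Z$ non-trivially.

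Let $g$ be the automorphism $\sigma_y$ of $V_L$. Since $-1\notin W$, the automorphism $\theta$ is not inner. Hence $g$ is the only inner lift of $w$ to $V_L$, and in particular it does not depend on $\alpha$. Moreover, $g^2\in\langle\theta\rangle$ implies $g^2=1$. The action on $\mathfrak{sl}_2(\beta_i)$ now shows that $4c_i\in\Z$. Set $I=\{i\mid4c_i\text{ is odd}\}$. Then $g$ preserves $\h$, acting by $-1$ on the span of $\{\beta_i\mid i\in I\}$ and by $1$ on its orthogonal complement. Thus $I$ does not depend on $\alpha$.

Let $L_1$ and $L_2$ be the intersections of $L$ with these two subspaces. Since $g$ fixes every $x_\beta$, it maps each root $\beta$ to $\pm\beta$. Therefore
\begin{equation}\label{E:split}
L(2)=L_1(2)\cup L_2(2).
\end{equation}

Choose a joint eigenvector of the $(x_{\beta_i})_{(0)}$ in $Y\cap V_L(\theta)_\Z$, with eigenvalues $q_i\in\frac12+\Z$. Then $\sum_i c_iq_i=2$. For $i\notin I$, we have $|q_i-2c_i|\ge1/2$. By Lemma \ref{L:cartan} (2),
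$$\frac{k-|I|}{16}\le\frac14\sum_i(q_i-2c_i)^2=\frac14\sum_iq_i^2-1\le1-\frac{n-k}{16}.$$
Hence
\begin{equation}\label{E:I}
n-16\le|I|\le\sum_i(4c_i)^2=16.
\end{equation}

Suppose that $n=24$. By \eqref{E:split}, $L_1(2)$ is a union of components of $L(2)$. It has rank $|I|\ge8$, and its Weyl group contains $-1$. However, in each of the $14$ Niemeier root systems with $-1\notin W$, at most one component has $-1$ in its Weyl group, and this component is $D_4$, $D_6$ or $E_7$ (\cite[Table 16.1]{CS}). This is a contradiction.

Suppose that $n=32$. Then equality holds throughout \eqref{E:I}. After changing signs, we have $y=\frac14\sum_{i\in I}x_{\beta_i}$ with $|I|=16$. By \eqref{E:split}, $V_1$ is the direct sum of the two ideals coming from $L_1(2)$ and $L_2(2)$. We have just shown that every $x'_\alpha$ lies in the first ideal. As the $x'_\alpha$ span $V_1$, the lattice $L_2$ has no roots.

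Let $D$ be the binary code consisting of the subsets $J\subset I$ with $\frac12\sum_{i\in J}\beta_i\in L$. Then $\det L_2=\det L_1=2^{16}/|D|^2$. So $L_2$ gives a sphere packing in $\R^{16}$ of center density at least $|D|/2^8$. By Rogers' bound, this density is less than $1/8$ (\cite[Table 1.2]{CS}). Hence $|D|\le16$.

We now bound $\dim Y$. The weight $2$ part of $V_L(\theta)$ is $T$. By Lemma \ref{L:cartan} (2), each $(x_{\beta_i})_{(0)}$ has eigenvalues $\pm1/2$ on $T$. Hence $Y\cap T$ is a joint eigenspace of the commuting elements $\sigma_{x_{\beta_i}/2}\in E$, $i\in I$. These lie above the $f_{\beta_i}$, which generate a group of order $2^{16}/|D|$. Since the character of $T$ vanishes outside $\langle z\rangle$, we get $\dim(Y\cap T)\le|D|$.

In $V_L$, the vector $y$ is conjugate to $\rho(-1)\1$, where $\rho=\frac14\sum_{i\in I}\beta_i$. Let $\gamma\in L$ have norm at most $4$ and satisfy $(\rho|\gamma)=2$. Then $\gamma-\rho$ has norm $(\gamma|\gamma)-2\le2$, and its inner product with each $\beta_i$, $i\in I$, lies in $\frac12+\Z$. This forces $(\gamma|\gamma)=4$ and $\gamma=\frac12\sum_{i\in J}\beta_i$ for a non-empty $J\in D$. Hence $\dim(Y\cap V_L^+)\le|D|-1$, and $\dim Y\le31$.

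On the other hand, $V_1$ has rank $k\ge16$. By Lemma \ref{L:cartan} (1) for $L'$, some root of $L'$ is orthogonal to $\alpha$. Then $\dim Y=\dim Y'_\alpha\ge32$ by Lemma \ref{L:Y} (1), a contradiction.
\end{proof}

\section{Ising vectors for rootless lattices of rank $32$}
Throughout this section, $n=32$ and $L(2)=\emptyset$. Then $V_1=0$, and we have an orthogonal decomposition
$$V_2=S\oplus X\oplus T.$$
Here the vectors $e^+(\alpha)-e^-(\alpha)$, $\alpha\in P$, have norm $1/2$ and form an orthogonal basis of $X$. The vectors $e^+(\alpha)+e^-(\alpha)=\alpha(-1)^2\1/8$ span $S$ by \eqref{E:design}.

\subsection{Inner products with the vectors $e^\pm(\alpha)$}
For $v\in V_2$, define the symmetric form $a_v$ on $\h$ by $a_v(h,h)=(v,h(-1)^2\1)$. Then $\tr a_v=2(v,\omega)$, and the $S$-component of $v$ has norm $\frac12\tr a_v^2$. If $v\in V_L^+$, then $v_{(1)}$ acts on $\h=(V_L)_1$ as $a_v$.

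For an Ising vector $f$ and $\alpha\in P$, set $\nu^\pm(\alpha)=\nu(e^\pm(\alpha),f)$ and
\begin{align*}
\nu_f(\alpha)&=\nu^+(\alpha)+\nu^-(\alpha)=128\,a_f(\alpha,\alpha),\\
p_\alpha&=\nu_f(\alpha)-8,\qquad d_\alpha=\nu^+(\alpha)-\nu^-(\alpha).
\end{align*}
The $T$-component of $f$ is $f_T=(f-zf)/2$. We have
\begin{equation}\label{E:fT}
(f_T,f_T)=\frac{256-\nu(f,zf)}{2^{11}},\qquad f_T\cdot f_T=\frac12(f+zf-f\cdot zf).
\end{equation}
Since $h(-1)^2\1$ acts on $T$ by $(h|h)/8$, associativity of the form gives
\begin{equation}\label{E:scalar}
a_{f_T\cdot f_T}(h,h)=\tfrac18(f_T,f_T)(h|h).
\end{equation}

\begin{lemma}\label{L:moments}
For every Ising vector $f$,
\begin{equation}\label{E:moments}
\sum_{\alpha\in P}p_\alpha=0,\qquad\sum_{\alpha\in P}\Big(\frac{p_\alpha^2}{135}+d_\alpha^2\Big)=256\,(248+\nu(f,zf)).
\end{equation}
Moreover, $a_f(h,h)\in\Z[1/30]$ for all $h\in L$.
\end{lemma}
\begin{proof}
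Since $\tr a_f=1/2$, we may write $a_f=\frac1{64}\mathrm{id}+a_0$ with $\tr a_0=0$. Then $p_\alpha=128\,a_0(\alpha,\alpha)$. By \eqref{E:design}, $\sum p_\alpha=0$ and $\sum p_\alpha^2=135\cdot2^{18}\,\tr a_0^2$. Hence the components of $f$ in $S$ and $X$ have norms
$$\frac1{256}+\frac1{135\cdot2^{19}}\sum_\alpha p_\alpha^2\qquad\text{and}\qquad\frac1{2^{19}}\sum_\alpha d_\alpha^2.$$
Adding $(f_T,f_T)$ gives $(f,f)=1/4$, which is the second identity. Finally, for $h\in L$, \eqref{E:design} shows that
$$128\cdot1080\,\big((h|h)/2+2a_f(h,h)\big)=\sum_{\alpha\in P}\nu_f(\alpha)(\alpha|h)^2$$
is an integer.
\end{proof}

\subsection{Ising vectors outside $V_L^+$}
Let $f$ be an Ising vector with $zf\ne f$. Note that $a_{zf}=a_f$. If $e_0$ is an Ising vector in $V_L^+$, then $V_L$ is a direct sum of irreducible modules over the Virasoro VOA of $e_0$. Hence $a_{e_0}$ is diagonalizable. As its trace is $1/2$, its eigenvalues lie in $\{0,1/16,1/2\}$.

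\begin{lemma}\label{L:2A}
The pair $\{f,zf\}$ is not of type $2A$.
\end{lemma}
\begin{proof}
Suppose that it is. Then $e_0=f+zf-4f\cdot zf$ is an Ising vector fixed by $z$. By \eqref{E:fT}, $(f_T,f_T)=7/64$ and $f_T\cdot f_T=\frac38(f+zf)+\frac18e_0$. Taking $h=\alpha$ in \eqref{E:scalar}, we obtain
$$6\nu_f(\alpha)+\nu_{e_0}(\alpha)=56\qquad(\alpha\in P).$$
Thus $\nu_{e_0}(\alpha)\equiv2\pmod6$. By Table \ref{T:NS}, $\nu_{e_0}(\alpha)$ is non-negative and different from $2$, so it is at least $8$. Its average is $8$ by Lemma \ref{L:moments}. Hence $\nu_{e_0}(\alpha)=8$ for all $\alpha$, and $a_{e_0}=\frac1{64}\mathrm{id}$. This contradicts the list of eigenvalues above.
\end{proof}

\begin{lemma}\label{L:3}
The pair $\{f,zf\}$ is not of type $3A$ or $3C$.
\end{lemma}
\begin{proof}
Suppose that it is. Then $e_0=\tau_f(zf)=\tau_{zf}(f)$ is an Ising vector fixed by $z$. Since $\tau_f$ interchanges $zf$ and $e_0$, we have $f\cdot(zf-e_0)=\frac1{16}(zf-e_0)$. Hence
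\begin{equation}\label{E:3}
f_T\cdot f_T=\frac12(f+zf)-\frac12f\cdot e_0-\frac1{32}(zf-e_0).
\end{equation}

Let $H_0$ be the kernel of $a_{e_0}$. It has dimension at least $24$, and it is defined over the rationals by Lemma \ref{L:moments}. So $L\cap H_0$ is a primitive sublattice of rank at least $24$. A vector $h\in H_0$ has weight $0$ with respect to $e_0$, so $(e_0)_{(j)}h=0$ for all $j\ge0$. Consequently $e_0\cdot h(-1)^2\1=0$, and $a_{f\cdot e_0}(h,h)=0$. By \eqref{E:scalar} and \eqref{E:3},
$$a_f(h,h)=\frac4{31}(f_T,f_T)(h|h)\qquad(h\in H_0).$$
Here $(f_T,f_T)$ is $243/2048$ or $63/512$. By Lemma \ref{L:moments}, $31$ divides $(h|h)$ for all $h\in L\cap H_0$. Thus the non-degenerate $32$-dimensional space $L/31L$ has a totally isotropic subspace of dimension at least $24$, which is impossible.
\end{proof}

\begin{proposition}\label{P:Ising}
The pair $\{f,zf\}$ is of type $2B$, and $\tau_f\tau_{zf}\in E$.
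\end{proposition}
\begin{proof}
Let $R$ be the set of $\alpha\in P$ with $\nu^+(\alpha)\nu^-(\alpha)=0$. If $\alpha\notin R$, then $\nu^\pm(\alpha)\ge4$, and hence
\begin{equation}\label{E:pd}
|d_\alpha|\le p_\alpha.
\end{equation}
If $R$ were empty, then $\sum p_\alpha=0$ would give $p_\alpha=d_\alpha=0$ for all $\alpha$, contrary to \eqref{E:moments}. So $R\neq\emptyset$.

For $\alpha\in R$, write $\{e^\pm(\alpha)\}=\{e_\alpha,e'_\alpha\}$ with $\nu(e_\alpha,f)=0$. Then $\tau_{e_\alpha}f=f$, and \eqref{E:ztau} gives $zf=\tau_{e'_\alpha}f$. By the last row of Table \ref{T:NS} and Lemmas \ref{L:2A} and \ref{L:3}, the type of $\{f,zf\}$ is $5A$ or $2B$.

Suppose that it is $5A$. For $\alpha\in R$, the pair $\{e'_\alpha,f\}$ is then of type $5A$, and $e'_\alpha=\tau_{zf}\tau_f(zf)$ by Theorem \ref{T:Sakuma}. Hence $R$ consists of one vector $\alpha$, with $p_\alpha=-2$ and $|d_\alpha|=6$. The other $p_\beta$ are non-negative and have sum $2$. By \eqref{E:pd}, the second sum in \eqref{E:moments} is less than $50$, a contradiction.

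Thus the type is $2B$. For $\alpha\in R$, the pair $\{e'_\alpha,f\}$ is of type $4A$, so $p_\alpha=0$ and $|d_\alpha|=8$. By \eqref{E:pd} and $\sum p_\alpha=0$, we have $p_\alpha=d_\alpha=0$ for $\alpha\notin R$. Now \eqref{E:moments} reads $64|R|=256\cdot248$. Hence $|R|=992$.

Let $\alpha,\beta\in R$. The involution $\tau_{e_\alpha}$ fixes $f$ and multiplies $e^+(\beta)-e^-(\beta)$ by $(-1)^{(\alpha|\beta)}$. Since $d_\beta\ne0$, the inner product $(\alpha|\beta)$ is even. Therefore $\pm R/\sqrt2$ consists of $1984$ roots of a root lattice of rank at most $32$. Each component of such a root system has Coxeter number at most $62$, with equality only for $D_{32}$. As $1984=32\cdot62$, the set $\pm R/\sqrt2$ is the root system $D_{32}$. In particular, the vectors $\alpha(-1)^2\1$, $\alpha\in R$, span $S$.

Let $\alpha\in R$. The vector $e_\alpha$ is orthogonal to both $f$ and $zf$, so it is fixed by $\tau_f\tau_{zf}$. In the $4A$-algebra with $a_0=e'_\alpha$ and $a_1=f$, we have $a_{-1}=zf$ and $\tau_{a_1}\tau_{a_{-1}}a_0=a_4=a_0$. Hence $\tau_f\tau_{zf}$ fixes $e_\alpha+e'_\alpha=\alpha(-1)^2\1/8$. Thus it fixes $S$ pointwise, and it lies in $E$ by Lemma \ref{L:S}.
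\end{proof}

\subsection{Connectedness of $\I$}

\begin{proposition}\label{P:conn}
The group $G$ is finite, and the graph $\I$ is connected. In particular, $\I$ is one conjugacy class, and $G$ is generated by $C_G(z)$ and the $t_F$, where $F$ runs over the frames of $L$.
\end{proposition}
\begin{proof}
For an Ising vector $f$, the vector $f+zf$ is determined by the integers $\nu^\pm(\alpha)$. So there are only finitely many possibilities for it. If $f+zf=f'+zf'$, then $\nu(f,f')+\nu(f,zf')\ge256$, whence $f\in\{f',zf'\}$ by Table \ref{T:NS}. Thus $V$ has finitely many Ising vectors. By \eqref{E:ztau}, an automorphism fixing all of them lies in the finite group $C_G(z)=\hat O$. Hence $G$ is finite.

Let $N$ be the subgroup generated by all $\tau_f$. By Proposition \ref{P:Ising}, $\tau_fz\tau_f=\tau_f\tau_{zf}z$ lies in $E$; this is also clear when $zf=f$. So $\tau_fz\tau_f$ is $z$ or a neighbor of $z$. Every $w\in\I$ comes from a rootless lattice, since $V_1=0$, so the same holds for $w$. Hence each $N$-orbit in $\I$ lies in one connected component.

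By Lemma \ref{L:span} and Section \ref{S:Ising}, $E\subset N$. We claim that $C_G(E)=\langle z\rangle$. An element of $C_G(E)$ lies in $\hat O$, above an isometry $g$ which is trivial on $L/2L$. The commuting operators $(1\pm g)/2$ preserve $L$. Since they have norm at most $1$, so does their product $(1-g^2)/4$; in fact this product has norm at most $1/2$, and so it vanishes on the lattice $L$. Thus $g^2=1$, and $L$ is the orthogonal sum of the two eigenlattices of $g$. These are even unimodular and rootless, so each has rank $0$ or at least $24$. Hence $g=\pm1$, and our element lies in the center of $E$. This proves the claim.

It follows that a Sylow $2$-subgroup of $N$ containing $E$ has center $\langle z\rangle$. Likewise, every $w\in\I$ generates the center of a Sylow $2$-subgroup of $N$. By Sylow's theorem, $N$ is transitive on $\I$, and $\I$ is connected.

Finally, the group generated by $C_G(z)$ and the $t_F$ moves $z$ to each of its neighbors. By connectedness, it is transitive on $\I$. As it contains $C_G(z)$, it equals $G$.
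\end{proof}

\section{Automorphism groups of $V_L^{\orb(\theta)}$}
In this section, we compare frames in rank $32$ and then prove the results stated in the Introduction.

\subsection{Pairs of frames in rank $32$}
Assume that $n=32$ and $L(2)=\emptyset$. A \emph{tetrad system} of a code of length $32$ is a partition of the coordinates into $4$-sets, the union of any two of which is a codeword.

\begin{lemma}\label{L:frames}
Let $F=\{\pm v_i\}$ and $F'=\{\pm v'_j\}$ be frames of $L$. Take supports with respect to the coordinates of $F$. Then one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $K_{F'}\subset L_F$, and either $F'=F$ or the supports of the $v'_j$ form a tetrad system of $C_F$.
\item The supports of the $v'_j$ form a splitting of $C_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $v'_j=\frac14\sum_im_{ij}v_i$. In every row and every column of $(m_{ij})$, the squares of the entries have sum $16$. A norm $4$ vector of $L\setminus L_F$ has all coordinates $\pm1$.

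Suppose that $K_{F'}\subset L_F$. The entries in a row are then integers of the same parity, and since there are $32$ of them, they are even. So each column has the shape $(\pm4,0^{31})$ or $(\pm2^4,0^{28})$. In the first case, $F$ and $F'$ lie in the same coset of $L$. Two norm $2$ vectors in this coset are proportional or orthogonal, because $L$ has no roots. Hence $F'=F$. Otherwise all supports are $4$-sets. If two distinct supports met, then by orthogonality they would meet in two points, and $v'_j+v'_k$ would give a codeword of weight $4$. So distinct supports are disjoint, their union is a codeword, and (a) holds.

Suppose that $2v'_1\notin L_F$. Choose the signs so that $v'_j-v'_1\in L_F$ for all $j$. Then $v'_j+v'_k\notin L_F$, and so $m_{ij}+m_{ik}=\pm1$ for $j\ne k$. It follows that all entries of a row are $\pm1/2$, except for at most one entry $\pm3/2$. The sum of their squares is at most $10$, a contradiction.

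In the remaining case, all $2v'_j$ lie in $L_F$, and the relation $v'_j\pm v'_k\in L_F$ divides the indices into exactly two classes. For $j,k$ in different classes, both $m_{ij}+m_{ik}$ and $m_{ij}-m_{ik}$ are $\pm1$. Thus one of $m_{ij},m_{ik}$ is $0$ and the other is $\pm1$. Hence the two classes have complementary supports $\Omega_1,\Omega_2$ of size $16$, and each class has $16$ elements. For fixed $j$, the vectors $v'_j\pm v'_k$ with $k\neq j$ in the class of $j$ give $30$ distinct codewords inside the support of $v'_j$. So each $\Omega_i$ supports a subcode of dimension at least $5$ and minimum weight $8$. Such a code of length $16$ is equivalent to $\RM(1,4)$, and (b) holds.
\end{proof}

\begin{proposition}\label{P:32}
If $L$ is neither $\BW_{32}$ nor $\Lambda(2g_{16})$, then $\I$ is complete.
\end{proposition}
\begin{proof}
Let $w\in A_F$ and $w'\in A_{F'}$ be distinct neighbors of $z$. By Section \ref{S:frames}, $C_F$ has no splitting. Hence $K_{F'}\subset L_F$ by Lemma \ref{L:frames}, and $w$ is trivial on $V_{K_{F'}}^+$. One of $t=t_{F'}^{\pm1}$ satisfies $tzt^{-1}=w'$, and $t(S)\subset V_{K_{F'}}^+$. By Lemma \ref{L:S}, $w\in tEt^{-1}$, that is, $w$ is adjacent to $w'$. By Proposition \ref{P:conn}, $\I$ is connected and $G$ is transitive on it. As the neighbors of each vertex are pairwise adjacent, $\I$ is complete.
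\end{proof}

\subsection{Proofs of Theorems \ref{T:main} and \ref{T:iso}}

\begin{proof}[Proof of Theorem \ref{T:main}]
The graph $\I$ is complete by Propositions \ref{P:40}, \ref{P:roots} and \ref{P:32}. By Corollary \ref{C:graph}, $\I$ is the conjugacy class of $z$, and $A=\I\cup\{1\}$ is an elementary abelian normal subgroup of order $2(m(L)+1)$. It is contained in $E$.

An element $g\in E$ acts on $A$ by $a\mapsto a[a,g]$, where $[a,g]\in\langle z\rangle$. The commutator form on $E/\langle z\rangle$ is non-degenerate, so $E$ induces all transvections of $A$ with center $z$. Since $G$ is transitive on $A\setminus\{1\}$, it induces all transvections, and hence the full linear group. This proves (1).

The group $C_G(z)$ is the preimage of the stabilizer of a non-zero vector. For $r\ge1$, this stabilizer is maximal in $L_{r+1}(2)$, and a triality automorphism does not centralize $z$. This proves (2). Part (3) is Proposition \ref{P:cent}.
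\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iso}]
The lattices have the same rank $n\ge24$. If $L$ is the Leech lattice, then $V_1=0$, so $L'$ has no roots and $L'\cong L$. Otherwise, $\I$ is one conjugacy class by Propositions \ref{P:40}, \ref{P:roots} and \ref{P:conn}. Hence $V_L^+\cong V_{L'}^+$, and $L\cong L'$ by Section \ref{S:VOA}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:32}]
There are more than $10^7$ rootless even unimodular lattices of rank $32$ (\cite{Ki}). If such a lattice has a frame, then it is $\Lambda(C)$ for one of the five doubly even self-dual $[32,16,8]$ codes $C$ (\cite{CP}). Now apply Theorems \ref{T:main} and \ref{T:iso}.
\end{proof}

\begin{remark}
For $Q\ne0$, Theorem \ref{T:main} gives
$$|\Aut(V):\Inn(V)|=(2m(L)+1)\,|L:2L+Q|\,|O(L):\langle W,-1\rangle|.$$
This agrees with \cite[Table 1]{Sh20}, with $m(L)=7$ for $Q=A_3^8$, $m(L)=1$ for $Q=A_7^2D_5^2$, and $m(L)=0$ for the other twelve lattices.
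\end{remark}

\begin{remark}
The assumption on the Weyl group in Theorem \ref{T:iso} cannot be dropped. If $M$ is even unimodular of rank $16$, then $V_{M\oplus M}^{\orb(\theta)}$ is the simple current extension $\bigoplus_{X\in\Irr(V_M^+)}X\otimes X$. Since $V_{E_8^2}^+\cong V_{D_{16}^+}^+$ (\cite{Sh12}), the lattices $E_8^4$ and $(D_{16}^+)^2$ have isomorphic orbifolds.
\end{remark}

\subsection{Case $L=\Lambda(2g_{16})$}\label{S:exc}
Let $\{\Omega_1,\Omega_2\}$ be the splitting in the definition of $2g_{16}$, with correlation $\gamma$.

\begin{lemma}\label{L:code}
Each member of a tetrad system of $2g_{16}$ lies in $\Omega_1$ or $\Omega_2$. Moreover, $\{\Omega_1,\Omega_2\}$ is the only splitting.
\end{lemma}
\begin{proof}
The code projects into $\RM(2,4)$ on both halves, and $\RM(2,4)$ has no words of weight $2$. So a codeword of weight $8$ meets $\Omega_1$ in $0$, $4$ or $8$ points. It follows that, if one tetrad of a system meets both halves, then every tetrad meets each half in two points. In that case, the union of any two of the eight pairs in $\Omega_i$ is an affine plane. Hence these pairs have a common difference $d_i\in\F_2^4$. Then $\gamma$ maps the seven lines of $\mathrm{PG}(3,2)$ through $d_1$ to the seven lines through $d_2$. This is impossible for a correlation.

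Let $\{\Omega'_1,\Omega'_2\}$ be any splitting. A parallel class of affine planes in $\Omega'_1$, together with the class glued to it in $\Omega'_2$, is a tetrad system. So every affine plane of $\Omega'_1$ lies in $\Omega_1$ or $\Omega_2$. Any two points of $\Omega'_1$ lie on such a plane, and hence $\Omega'_1$ is $\Omega_1$ or $\Omega_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exc}]
Let $F=\{\pm v_j\}$ be the defining frame, and let $H_i$ be the span of $\{v_j\mid j\in\Omega_i\}$. Then $B_i=L\cap H_i$ is obtained from $\RM(1,4)$ by Construction B. So it is the Barnes--Wall lattice $\BW_{16}$, of determinant $2^8$. By Lemmas \ref{L:frames} and \ref{L:code}, every frame $F'$ of $L$ is contained in $H_1\cup H_2$.

The lattice $B_i$ is also obtained by Construction B from the subcode of $C_{F'}$ supported on $F'\cap H_i$. Comparing determinants, we see that this subcode has dimension $5$. Thus the sets $F'\cap H_i$ give a splitting of $C_{F'}$. Taking $F'=gF$ and using the uniqueness in Lemma \ref{L:code}, we find that every $g\in O(L)$ permutes $H_1$ and $H_2$.

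Let $\omega^i$ be the conformal vector of $U_i=V_{B_i}^+$. Then $C_G(z)=\hat O$ permutes $\omega^1$ and $\omega^2$. Every $t_{F'}$ fixes them by Proposition \ref{P:tri}, since $F'\subset H_1\cup H_2$. By Proposition \ref{P:conn}, $G$ preserves $\{\omega^1,\omega^2\}$. The commutant of $\omega^{3-i}$ in $V$ is $U_i$. Hence $G$ preserves the subVOA $U_1\otimes U_2$ and permutes its two factors.

Identify $U_1$ and $U_2$ with $U=V_{\BW_{16}}^+$. By \cite[Theorems 3.8 and 4.8]{Sh04}, $\Irr(U)$ consists of simple currents and is a $10$-dimensional quadratic space of plus type over $\F_2$. Moreover, $\Aut(U)$ acts on it with kernel $2^{16}$ and image $\Omega^+_{10}(2)$. Since $V$ is holomorphic and the $U_i$ are commutants of each other,
$$V\cong\bigoplus_{X\in\Irr(U)}X\otimes\phi(X)$$
for some isometry $\phi$ of $\Irr(U)$.

A pair $(g_1,g_2)\in\Aut(U)^2$ preserves the graph of $\phi$ if and only if $g_2=\phi g_1\phi^{-1}$ on $\Irr(U)$. The interchange of the factors replaces $\phi$ by $\phi^{-1}$. Since $\Omega^+_{10}(2)$ has index $2$ in the orthogonal group, the stabilizer of the graph in $\Aut(U)\wr\Z_2$ has the shape $(2^{16}\times2^{16}).\Omega^+_{10}(2).2$. Proposition \ref{P:lift} now gives the shape of $G$.

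The normal subgroup $2^{10}$ is the dual of $\Irr(U)$, which we identify with $\Irr(U)$ by the bilinear form. The involution $z$ acts by $-1$ exactly on the summands with $X$ of twisted type. So it corresponds to the non-zero singular vector $V_{\BW_{16}}^-$. The group $G$ acts on $2^{10}$ by isometries, and $\Omega^+_{10}(2)$ is transitive on the $527$ non-zero singular vectors. Hence $|G:C_G(z)|=527$.
\end{proof}

\end{document}
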